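\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[width=5.65in,height=7.9in,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\k}{\Bbbk}
\newcommand{\V}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\bw}{{\textstyle\bigwedge}}
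\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\title{Abelian duality and the depth of propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denham, Suciu and Yuzvinsky proved that the characteristic varieties of an
abelian duality space, and the resonance varieties of an algebra with the EPY
property, grow with the cohomological degree. We determine the depth of this
propagation. In dimension $n$, nonzero cohomology in degree $p$ forces
cohomology of dimension at least $n-p$ in degree $p+1$, and at least $2(n-q)+1$
in each degree $p+2\le q\le n$. For $p\ge1$, none of these numbers can be
raised. More precisely, we classify the sequences of twisted Betti numbers
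which vanish in degrees $0$ and $1$, and the sequences of Aomoto--Betti numbers
at nonzero points. For arrangement complements and other very affine manifolds,
we use weights to obtain bounds of binomial size, which are optimal for $p\le1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

On a general finite complex, the cohomology of a rank $1$ local system may
appear in one degree and disappear in the next. On the complement of a
hyperplane arrangement this does not happen below the top degree, and the
reason is a duality property of the universal abelian cover. Our aim is to
find out how much cohomology this property forces in each degree.

\subsection{Abelian duality and propagation}
Let $X$ be homotopy equivalent to a finite, connected CW-complex of dimension
$n$, and put $G=\pi_1(X)$. Following Denham, Suciu and Yuzvinsky \cite{DSY},
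we call $X$ an \emph{abelian duality space} of dimension $n$ if
$H^i(X,\Z G^{\ab})$ vanishes for $i\ne n$ and is nonzero and torsion-free for
$i=n$. The same notion over a field is defined in the evident way, and is
implied by the integral one.

Throughout, $\k$ is an algebraically closed field. For a character
$\rho\colon G\to\k^*$ we write $h^i(\rho)=\dim H^i(X,\k_\rho)$. The
\emph{characteristic varieties of depth $d$} are the sets
$\V^i_d(X,\k)=\{\rho\mid h^i(\rho)\ge d\}$, and we omit $d$ when it equals $1$.
The main theorem of \cite{DSY} says that
$\V^0\subseteq\V^1\subseteq\dots\subseteq\V^n$ for an abelian duality space.

Liu, Maxim and Wang \cite{LMW} added codimension bounds for these varieties and
the inequality $(-1)^n\chi(X)\ge0$. They also enlarged the list of examples, as
did Denham and Suciu \cite{DS}. Those results concern depth $1$. In higher
depth, Budur \cite{Bu} proved that the complex resonance varieties of an
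indecomposable arrangement in $\PP^n$ satisfy
$\RR^p\subseteq\RR^{p+1}_d$ for $d=2$, and also for
$d\le 1+(n-2)/(p+1)$ when $p\le n-2$. Whether minimal abelian duality spaces
show any such behavior is asked in \cite[\S6.2]{DSY}.

\subsection{The depth of propagation}
Let $(h^0,\dots,h^n)$ be a nonzero sequence of nonnegative integers. Its
\emph{initial degree} is the least $p$ with $h^p\ne0$. Put
\[
r_i=h^i-h^{i-1}+\dots+(-1)^ih^0 .
\]
We call the sequence \emph{admissible} if $r_i\ge n-i$ for all $p<i\le n$.

\begin{theorem}
\label{thm:depth}
Let $X$ be an abelian duality space of dimension $n$ over $\k$. For each
character $\rho$, the sequence $(h^0(\rho),\dots,h^n(\rho))$ is zero or
admissible. Consequently, for $0\le p<n$,
\begin{equation}
\label{eq:depth}
\V^p\subseteq\V^{p+1}_{n-p}
\qquad\text{and}\qquad
\V^p\subseteq\V^q_{2(n-q)+1}\quad\text{for $p+2\le q\le n$.}
\end{equation}
\end{theorem}

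This answers the question above, with no need for minimality. The proof is a
short application of the syzygy theorem of Evans and Griffith \cite{EG}. That
theorem was used by Lazarsfeld and Popa \cite{LP} for the holomorphic Euler
characteristic of K\"ahler manifolds, and by Budur \cite{Bu} for the untwisted
Betti numbers of arrangements.

\subsection{Realization}
Most of our work goes into the converse. Recall that a CW-complex is
\emph{minimal} if its cellular boundary maps vanish.

\begin{theorem}
\label{thm:real}
Let $(h^0,\dots,h^n)$ be admissible, with initial degree $p\ge1$. If $p=1<n$,
assume also that $h^2\ge(n-1)h^1$. Then there is a minimal CW-complex $X$ which
is an abelian duality space of dimension $n$ and has, over every $\k$, a
character $\rho$ with $h^i(\rho)=h^i$ for all $i$.

In particular, the depths in \eqref{eq:depth} are best possible for all
$1\le p<q\le n$ and in every characteristic.
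\end{theorem}

The extra assumption is automatic when $h^1=1$. At the trivial character, the
same construction comes within $2$ of the bound in all degrees $q\ge4$.

\begin{corollary}
\label{cor:betti}
An abelian duality space of dimension $n$ has $b_q\ge2(n-q)+1$ for
$2\le q\le n$. For each $n\ge3$ there is one with $b_q=2(n-q)+3$ for
$4\le q\le n$. The least total Betti number of an abelian duality space of
dimension $n\ge3$ lies between $n^2-n+2$ and $2n^2-4n+3$.
\end{corollary}

By contrast, the EPY property forces $b_q\ge\binom nq$, and thus total Betti
number at least $2^n$; see \cite[\S3.3]{DSY}.

\subsection{The EPY property and resonance}
Let $A$ be a graded quotient of the exterior algebra $\bw A^1$, with top degree
$n$. Put $S=\Sym (A^1)^*$, and let $\bL(A)$ be the complex $A\otimes S$ whose
differential is multiplication by the canonical element of $A^1\otimes(A^1)^*$.
The algebra $A$ has the \emph{EPY property} if $\bL(A)$ is exact outside degree
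$n$; see \cite[\S3.3]{DSY}. Orlik--Solomon algebras are the basic examples
\cite{EPY}. The \emph{resonance varieties} are
$\RR^i_d(A)=\{a\in A^1\mid\dim H^i(A,a\cdot)\ge d\}$. At points $a\neq0$, where
$H^0(A,a\cdot)=0$, we obtain a classification without exceptions.

\begin{theorem}
\label{thm:res}
If $A$ has the EPY property and $a\in A^1$, then the sequence
$\dim H^i(A,a\cdot)$, $0\le i\le n$, is zero or admissible. Hence the resonance
varieties satisfy \eqref{eq:depth}. Conversely, over every $\k$, each
admissible sequence of initial degree $p\ge1$ arises in this way.
\end{theorem}

\subsection{Arrangements and very affine manifolds}
Theorems \ref{thm:depth} and \ref{thm:res} apply to hyperplane arrangements in
any characteristic. Over $\C$, Hodge theory gives bounds of a different order.

\begin{theorem}
\label{thm:hodge}
Let $U$ be a smooth, connected, complex quasi-projective variety such that either
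\begin{enumerate}
\item\label{h1} $U$ is a closed $n$-dimensional subvariety of an algebraic torus; or
\item\label{h2} $U$ is an abelian duality space of dimension $n$ over $\C$, and
$H^1(U,\Q)$ is pure of type $(1,1)$.
\end{enumerate}
Let $\rho$ be a complex character whose Betti sequence has initial degree
$p<n$, and put $k=\lfloor p/2\rfloor$. Then, for $1\le j\le n-p$,
\begin{equation}
\label{eq:hodge}
h^{p+j}(\rho)\ \ge\ \binom{n-p}{j}\binom{j+k}{k}^{-1}h^p(\rho),
\qquad\text{and}\qquad
h^{p+1}(\rho)\ \ge\ \frac{n-p+k}{k+1}\,h^p(\rho).
\end{equation}
\end{theorem}

Case \eqref{h1} includes complements of essential linear arrangements, their
Milnor fibers, and complements of toric arrangements. For fixed $p$, the total
twisted Betti number is thus exponential in $n$. For $p\le1$, the first
inequality reads
\begin{equation}
\label{eq:binomial}
h^{p+j}(\rho)\ge\binom{n-p}{j}h^p(\rho),
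\end{equation}
and arrangement complements attain equality. We show that \eqref{eq:binomial}
fails for $p=2$ under hypothesis \eqref{h2}. We have not been able to decide
whether it holds for arrangements when $p\ge2$.

\subsection{Outline}
Section \ref{sect:alg} contains the commutative algebra, including the proof of
Theorem \ref{thm:depth}. In \S\ref{sect:real} we build abelian duality spaces
one layer of cells at a time, and in \S\ref{sect:res} we turn these examples
into EPY algebras. Section \ref{sect:weights} treats algebraic varieties, and
can be read directly after \S\ref{sect:alg}.

\section{Jump loci and syzygies}
\label{sect:alg}

\subsection{The syzygy theorem}
We use the following form of the theorem of Evans and Griffith.

\begin{theorem}[\cite{EG,Br92}]
\label{thm:EG}
Over a Noetherian local ring containing a field, a non-free $i$-th syzygy
module of finite projective dimension has rank at least $i$.
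\end{theorem}

\begin{proposition}
\label{prop:adm}
Let $R$ be such a ring, with residue field $\k$. Let $F^0\to\dots\to F^n$ be a
complex of finitely generated free $R$-modules which is exact outside degree
$n$. Then the sequence $h^i=\dim H^i(F\otimes_R\k)$ is zero or admissible.
\end{proposition}

\begin{proof}
After splitting off a contractible summand, we may assume that $F$ is minimal,
so that $\rank F^i=h^i$. If $p$ is the initial degree, then
$0\to F^p\to\dots\to F^n$ is the minimal resolution of $D=H^n(F)$. For $p<i<n$,
the image of $F^i\to F^{i+1}$ is an $(n-i)$-th syzygy of $D$, of rank $r_i$ and
projective dimension $i-p>0$. Theorem \ref{thm:EG} gives $r_i\ge n-i$. Finally,
$r_n=\rank D\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Apply Proposition \ref{prop:adm} to the cellular cochain complex
$C^\bullet(X,\k G^{\ab})$, localized at the maximal ideal corresponding to
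$\rho$. This gives admissibility.

Now let $\rho\in\V^p$ have initial degree $p'\le p$, and let $p<q\le n$. If
$q\ge p'+2$, then $h^q=r_q+r_{q-1}\ge2(n-q)+1$. When $q=p+1$, this number is
at least $n-p$. In the remaining case, $p'=p$ and $q=p+1$, so
$h^q=r_{p+1}+h^p\ge n-p$.
\end{proof}

\subsection{Modules over group rings}
\label{subsec:dim}
To treat all characteristics at once, we measure supports fiberwise over
$\Spec\Z$. Let $\Lambda=\Z[\Z^c]$, with augmentation ideal $\m$. For a prime
$\p\subset\Lambda$, let $\dim\p$ be the transcendence degree of the residue
field $\kappa(\p)$ over its prime field. If $\q\subsetneq\p$, then
$\dim\q\ge\dim\p$. Equality occurs only when $\kappa(\q)$ has characteristic
$0$ and $\p$ is a generic point of a closed fiber of $V(\q)\to\Spec\Z$.

For any $\Lambda$-module $N$, let $\dim N$ be the supremum of $\dim\p$ over the
support of $N$, with $\dim 0=-\infty$. The modules of dimension at most $e$ are
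closed under subquotients, extensions and direct limits.

\begin{lemma}
\label{lem:tensor}
With the diagonal action of $\Z^c$, both $N\otimes_\Z N'$ and
$\Tor_1^\Z(N,N')$ have dimension at most $\dim N+\dim N'$.
\end{lemma}

\begin{proof}
We may assume that $N$ and $N'$ are finitely generated. Put
$B=\Lambda/\ann N$ and $B'=\Lambda/\ann N'$. On both groups, $\Lambda$ acts
through the diagonal map $\Lambda\to B\otimes_\Z B'$. Each minimal prime of the
image is contracted from a prime of $B\otimes_\Z B'$. The residue field of the
latter is generated by a residue field of $B$ and one of $B'$, so it has
transcendence degree at most $\dim N+\dim N'$.
\end{proof}

\begin{lemma}
\label{lem:acyclic}
Let $C_n\to\dots\to C_0$ be a complex of finitely generated free
$\Lambda$-modules, with $\dim H_j(C)\le c-n+j$ for all $j<n$. Then the
cohomology of $\Hom_\Lambda(C,\Lambda)$ is concentrated in degree $n$, where it
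is $\Z$-torsion-free.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be $\Lambda$, or $\Lambda/\ell$ for a prime number $\ell$. For
$j<n$, the annihilator of $H_j(C)$ generates an ideal of height at least $n-j$
(possibly the unit ideal) in the regular ring $\Lambda'$. Hence
$\Ext^a_\Lambda(H_j(C),\Lambda')=0$ whenever $a+j<n$. By the universal
coefficient spectral sequence, $\Hom_\Lambda(C,\Lambda')$ is exact below degree
$n$. Exactness modulo $\ell$ in degree $n-1$ shows that the top cohomology has
no $\ell$-torsion.
\end{proof}

\subsection{Choosing few generators}
The next lemma is a variant of Forster's bound on numbers of generators
\cite{Fo}. The usual argument would charge one more generator for the dimension
of $\Spec\Z$, and we need to avoid this. Write
$\mu_\p(M)=\dim_{\kappa(\p)}M\otimes\kappa(\p)$.

\begin{lemma}
\label{lem:gens}
Let $M$ be a finitely generated $\Lambda$-module, and let $0\le e<c$. Suppose
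$\mu_\p(M)\le r$ whenever $\dim\p>e$. Then there is a submodule $M'$, generated
by $r+c-e-1$ elements, with $\dim M/M'\le e$.
\end{lemma}

\begin{proof}
We choose $u_1,u_2,\ldots\in M$ so that, for each $g\ge0$, the quotient
$Q=M/\langle u_1,\dots,u_g\rangle$ satisfies
\begin{equation}
\label{eq:forster}
\mu_\p(Q)\le\max\{0,\ r-g+c-\dim\p\}\qquad\text{whenever $\dim\p>e$.}
\end{equation}
This holds for $g=0$, and the case $g=r+c-e-1$ is the lemma. Assume
\eqref{eq:forster} for some $g$. Call $\p$ \emph{critical} if $\dim\p>e$ and
$\mu_\p(Q)=r-g+c-\dim\p>0$. It suffices to find $u\in Q$ whose image in
$Q\otimes\kappa(\p)$ is nonzero at every critical prime.

We first recall how to handle finitely many primes in the support of $Q$.
Suppose none of them contains a given ideal $I$. Then every coset of $IQ$ has
an element which is nonzero at all of them. Indeed, order them as
$\p_1,\p_2,\dots$ so that none contains an earlier one. If the current element
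vanishes at $\p_a$, add $fv$ to it, where $v\in Q$ is nonzero at $\p_a$ and
$f\in(I\cap\p_1\cap\dots\cap\p_{a-1})\setminus\p_a$.

Let $\p$ be critical, with $\mu_\p(Q)=\nu$, and let $\q\subseteq\p$ be a generic
point of the closed set $\{\mu\ge\nu\}$. By \eqref{eq:forster}, $\q$ is
critical, with the same dimension and the same value of $\mu$ as $\p$. Only
finitely many $\q$ arise in this way. Every other critical prime is therefore a
generic point of a closed fiber of $V(\q)$, for one of these $\q$ having residue
characteristic $0$.

For each such $\q$, let $V^\circ\subseteq V(\q)$ be the dense open set on which
$Q/\q Q$ is locally free. Pick a closed point $\z$ of the generic fiber of
$V^\circ$, so that $\dim\z=0$. The Galois conjugates of $\z$ meet every
geometric component of that fiber. Geometric irreducibility spreads out to
almost all fibers \cite[9.7.7]{EGA}. Thus, for almost all $\ell$, every
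component of the fiber of $V(\q)$ over $\ell$ contains a point of $V(\z)$.

Choose $u_0\in Q$ nonzero at each of the finitely many primes $\z$, and let $I$
be their intersection. All but finitely many points of $V(\z)$ lie in $V^\circ$
and have $u_0$ nonzero at them. Every $u\in u_0+IQ$ takes the same values as
$u_0$ on $V(\z)$. By local freeness, if $u$ is nonzero at a point of $V^\circ$,
then it is nonzero at all generizations of that point in $V^\circ$. So every
$u\in u_0+IQ$ is nonzero at all critical primes outside a finite set which does
not depend on $u$. No critical prime contains $I$, because $\dim\p>e\ge0$. We
can therefore choose $u$ in this coset to be nonzero on that finite set as well.
\end{proof}

\section{Constructing abelian duality spaces}
\label{sect:real}

Bruns \cite{Br76} showed how to produce syzygies of small rank by making generic
choices, and Wang \cite{Wa} realized a prescribed jump locus in one degree by a
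finite CW-complex. To control all degrees we must attach many layers of cells,
and the difficulty is that generic cycles need not be spherical. We show that
the obstruction has small enough support to be harmless.

\subsection{The Hurewicz map}
We keep the notation of \S\ref{subsec:dim}.

\begin{lemma}
\label{lem:EM}
For a nonzero $\Lambda$-module $N$ and $l\ge1$, we have
$\dim H_q(K(N,l))\le\lfloor q/l\rfloor\dim N$.
\end{lemma}

\begin{proof}
Homology commutes with direct limits, so we may take $N$ finitely generated.
Put $m=\lfloor q/l\rfloor$ and $\Phi=H_q(K(-,l))$. The $(m+1)$-st cross effect
of $\Phi$ is the $q$-th reduced homology of a smash product of $m+1$ spaces,
each $(l-1)$-connected. It vanishes, since $(m+1)l>q$. Thus $\Phi$ is a
polynomial functor of degree at most $m$, as in \cite{EM}.

Let $B=\Lambda/\ann N$. Let $\Z[B]$ be the group ring of the additive group of
$B$, with augmentation ideal $J$, and let $\Z^c$ act on it by $t\cdot[b]=[tb]$.
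For $x\in\Phi(N)$, the rule $[b]\mapsto\Phi(b)x$ defines a $\Lambda$-linear map
$\Z[B]\to\Phi(N)$ whose image contains $x$. It kills $J^{m+1}$, since $\Phi$ has
degree at most $m$. Each $J^a/J^{a+1}$ is an equivariant quotient of
$B^{\otimes a}$, so $\dim\Z[B]/J^{m+1}\le m\dim N$ by Lemma \ref{lem:tensor}.
\end{proof}

\begin{proposition}
\label{prop:hur}
Let $\Z^c$ act on a simply connected CW-complex $P$. Let $s\ge1$ and $i\ge2$,
and suppose $\dim H_j(P)\le j-s$ for $2\le j<i$. Then the cokernel of the
Hurewicz map $\pi_i(P)\to H_i(P)$ has dimension at most $i-s-1$.
\end{proposition}

\begin{proof}
Let $P_j$ be the Postnikov sections of $P$, and write $\pi_l=\pi_l(P)$. By
naturality, the sequences below are sequences of $\Lambda$-modules. We first
claim that, if $\dim\pi_l\le l-s$ for $2\le l\le j$, then
\begin{equation}
\label{eq:post}
\dim H_q(P_j)\le q-s-1\qquad\text{for all $q>j$.}
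\end{equation}
By the Serre spectral sequences of the tower and the universal coefficient
theorem, $H_q(P_j)$ has a finite filtration whose quotients are subquotients of
iterated tensor and torsion products of the groups $H_{q_l}(K(\pi_l,l))$, where
$2\le l\le j$, $\sum q_l\le q$, and some $q_l$ is positive. Such a product
vanishes if $0<q_l<l$ for some $l$. Otherwise, put $m_l=\lfloor q_l/l\rfloor$
and $m=\sum m_l\ge1$. By Lemmas \ref{lem:tensor} and \ref{lem:EM}, the product
has dimension at most $\sum m_l(l-s)$. If $m=1$, this is at most
$j-s\le q-s-1$. If $m\ge2$, it is at most $q-2s\le q-s-1$. This proves the claim.

The relative Hurewicz theorem for $P\to P_j$ gives an exact sequence
\[
H_{j+2}(P_j)\longrightarrow\pi_{j+1}\longrightarrow H_{j+1}(P)
\longrightarrow H_{j+1}(P_j)\longrightarrow0 .
\]
Starting from the contractible space $P_1$ and using \eqref{eq:post}, we find by
induction that $\dim\pi_l\le l-s$ for all $2\le l<i$. The cokernel in question is
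$H_i(P_{i-1})$, to which \eqref{eq:post} applies.
\end{proof}

\subsection{Attaching cells}
Fix $c\ge1$ and $s\ge1$. Let $T^c$ be the compact $c$-torus, with its minimal
cell structure.

\begin{definition}
Let $i\ge\max\{2,s\}$. A \emph{stage of height $i$} consists of a finite,
connected, minimal CW-complex $Y$, a subcomplex $Y_0$, and a complex $C$ of
finitely generated free $\Lambda$-modules in degrees $0,\dots,i$, such that:
\begin{enumerate}
\item $\pi_1(Y)=\Z^c\times F$ with $F$ free, and either $Y_0=T^c$ carries the
first factor, or $Y_0=\emptyset$ and $F=1$;
\item the cellular chain complex of the universal cover $\widetilde Y$, relative
to the preimage of $Y_0$, is $\Z[F]\otimes_\Z C$;
\item $\dim H_j(C)\le0$ for $j\le1$, and $\dim H_j(C)\le j-s$ for $2\le j<i$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:step}
Given a stage of height $i<c+s$, put $r=\sum_j(-1)^{i-j}\rank C_j$. For each
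$g\ge r+c+s-i-1$, one can attach $g$ cells of dimension $i+1$ to $Y$ so as to
obtain a stage of height $i+1$.
\end{proposition}

\begin{proof}
Put $e=i-s$, so that $0\le e<c$, and let $Z=H_i(C)\subseteq C_i$. At a prime of
dimension greater than $e$, the complex $C$ is exact below degree $i$. Hence
$Z$ is locally free of rank $r$ there.

The components of the preimage of $Y_0$ are contractible, so
$H_j(\widetilde Y)=\Z[F]\otimes H_j(C)$ for $j\ge2$. Since $\Z^c$ is central,
this is a direct sum of copies of $H_j(C)$ as a $\Lambda$-module. Let
$Z'\subseteq Z$ be the submodule of those $z$ for which $1\otimes z$ is
spherical. Proposition \ref{prop:hur}, applied to $\widetilde Y$, shows that
$\dim Z/Z'\le e$. The module $M=\m Z'$ then also satisfies $\dim Z/M\le e$.

By Lemma \ref{lem:gens}, there are $u_1,\dots,u_g\in M$ with
$\dim Z/\langle u_1,\dots,u_g\rangle\le e$. Attach $(i+1)$-cells to $Y$ along
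cellular maps $S^i\to Y$ representing the classes $1\otimes u_a$. The
fundamental group is unchanged. The complex $C$ acquires a term $\Lambda^g$ in
degree $i+1$, whose basis maps to the $u_a$, so its $i$-th homology now has
dimension at most $i-s$. The classes $1\otimes u_a$ lie in
$\m H_i(\widetilde Y)$, and therefore vanish in $H_i(Y)$. Thus the new complex
is again minimal.
\end{proof}

\subsection{Prescribing the Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Put $c=n-p$ and $s=p$. If $c=0$, then $X=T^n\vee\bigvee^{h^n}S^n$ works, with
any character that is nontrivial on $T^n$. So let $c\ge1$ and $Y_0=T^c$.

If $p\ge2$, start with $Y=T^c\vee\bigvee^{h^p}S^p$. This is a stage of height
$p$, with $C=\Lambda^{h^p}$ in degree $p$.

If $p=1$, put $d=h^1$. Take the union of $T^c$ with the $2$-skeleton of
$T^c\times\bigvee^dS^1$, and let $Y$ be its wedge with $h^2-cd$ copies of $S^2$.
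The relative boundary of the $2$-cell given by the commutator of a generator
$t$ of $\Z^c$ with a free generator is $\pm(t-1)$ times the corresponding
$1$-cell. So $Y$ is a stage of height $2$, where $C$ is a map
$\Lambda^{h^2}\to\Lambda^{d}$ in degrees $2$ and $1$, with cokernel $\Z^d$.

Suppose we have reached height $i<n$, with $\rank C_j=h^j$ for $j\le i$. By
admissibility,
\[
h^{i+1}=r_i+r_{i+1}\ge r_i+n-i-1=r_i+c+s-i-1 .
\]
Proposition \ref{prop:step} therefore lets us attach exactly $h^{i+1}$ cells. We
end with a stage of height $n$ in which $\rank C_j=h^j$ for all $j$, and
$\dim H_j(C)\le j-p=c-n+j$ for all $j<n$.

Let $X=T^n\cup_{T^c}Y$, where $T^c\subset T^n$ is a coordinate subtorus. This is
a minimal complex of dimension $n$, and $G^{\ab}=\Z^n\times F^{\ab}$. The ring
$R=\Z G^{\ab}$ is free over $\Lambda$. By Lemma \ref{lem:acyclic}, the group
\[
H^\bullet(X,T^n;R)=H^\bullet(\Hom_\Lambda(C,\Lambda))\otimes_\Lambda R
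\]
is concentrated in degree $n$ and is torsion-free. The same is true of
$H^\bullet(T^n;R)$, which is moreover nonzero. The sequence of the pair shows
that $X$ is an abelian duality space of dimension $n$.

Since $c<n$, there is a character $\rho$ which is trivial on $\pi_1(Y)$ and
nontrivial on $\pi_1(T^n)$. Then $H^\bullet(T^n,\k_\rho)=0$, and so
\[
H^i(X,\k_\rho)=H^i(X,T^n;\k_\rho)=H^i(Y,T^c;\k).
\]
By minimality, this has dimension $h^i$.

For the last assertion, take $h^p=1$ and $r_i=n-i$ for $i>p$. Then
$h^{p+1}=n-p$, and $h^q=2(n-q)+1$ for $q\ge p+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
Theorem \ref{thm:depth}, at the trivial character, gives $b_1\ge n$ and
$b_q\ge2(n-q)+1$ for $2\le q\le n$. Together with $b_0=1$, these bounds add up
to $n^2-n+2$.

For the examples, take $c=n$, $s=1$ and $Y_0=\emptyset$. The $2$-skeleton of
$T^n$ is a stage of height $2$, with $r_2=\binom{n-1}2$. Apply Proposition
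\ref{prop:step} for $2\le i<n$, each time with the least permitted number of
cells. We obtain a minimal complex with $r_q=n-q+1$ for $3\le q\le n$. It is an
abelian duality space by Lemma \ref{lem:acyclic}, the top cohomology being
nonzero because $b_n>0$. Its Betti numbers $b_q=r_q+r_{q-1}$ are as stated, and
their sum is $2n^2-4n+3$.
\end{proof}

\subsection{Discussion}
The proof uses a central subgroup $\Z^c$ of $\pi_1(Y)$. When $p=1$, centrality
costs $c$ two-cells for each new one-cell. This is the source of the extra
hypothesis in Theorem \ref{thm:real}, and we do not know whether it is needed.

\begin{question}
Is every admissible sequence of initial degree $1$ realized by an abelian
duality space? Which admissible sequences with $h^0=1$ are realized?
\end{question}

\section{The BGG correspondence and resonance}
\label{sect:res}

For algebras, initial degree $1$ causes no trouble. The reason is that a high
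truncation of a graded module has a linear resolution, while truncation changes
nothing away from the origin.

\begin{proof}[Proof of Theorem \ref{thm:res}]
The first assertion is Proposition \ref{prop:adm}, applied to the localization
of $\bL(A)$ at $a$. The inclusions follow as in Theorem \ref{thm:depth}.

For the converse, put $c=n-p$. Shift the given sequence so that it has initial
degree $2$ and ends in degree $c+2$; it remains admissible. The proof of Theorem
\ref{thm:real} gives a complex $C$, and by Lemma \ref{lem:acyclic} the complex
$\Hom_\Lambda(C,\k[\Z^c])$ resolves a module $D$ with
$\dim\Tor_j(D,\k)=h^{n-j}$ at the trivial character. (If $c=0$, take
$D=\k^{h^n}$.)

Let $V$ be a vector space of dimension $c+1$. Embed $(\k^*)^c$ in the projective
space of lines in $V$, and extend $D$ to a coherent sheaf $\mathcal F$. Let
$a\in V$ span the line corresponding to the trivial character. The module
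$M=\bigoplus_{e\ge0}H^0(\mathcal F(e))$ is finitely generated over
$S_0=\Sym V^*$. Fix $e$ so large that the Koszul complex of $M$ is exact in
internal degrees $\ge e$, and put
\begin{align*}
N_j&=\ker\big(\bw^jV^*\otimes M_e\to\bw^{j-1}V^*\otimes M_{e+1}\big)\\
&=\im\big(\bw^{j+1}V^*\otimes M_{e-1}\to\bw^jV^*\otimes M_e\big).
\end{align*}
Contraction makes $N=\bigoplus N_j$ a module over $\bw V$. The truncation
$M_{\ge e}$ has a linear resolution, with $\Tor_j(M_{\ge e},\k)=N_j$, and this
resolution is the BGG complex $N\otimes S_0$; see \cite[Ch.~7]{Ei}. Up to signs,
the second description exhibits $N$ as a quotient of the free $\bw V$-module
$\bw V^*\otimes M_{e-1}$. Hence $N_j=0$ for $j>c$, and $N$ is generated by $N_c$.

Place $N_j$ in degree $c+1-j$, and let $A=\bw V\oplus N$ be the square-zero
extension. This algebra is generated in degree $1$ and has top degree $c+1$. The
complex $\bL(A)$ is an extension of the Koszul complex of $V$ by
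$N\otimes S_0$, both extended to $S$. Each of the two is exact outside degree
$c+1$, so $A$ has the EPY property. Since $(\bw V,a\cdot)$ is acyclic,
\[
H^i(A,a\cdot)=H^i(N,a\cdot)=\Tor^{S_0}_{c+1-i}(M_{\ge e},\kappa(a)).
\]
On $V\setminus\{0\}$, the module $M_{\ge e}$ is the flat pullback of
$\mathcal F$. So this space has dimension $h^{p-1+i}$, which settles the case
$p=1$.

For $p>1$, tensor $A$ with $p-1$ copies of $B=H^\bullet(S^1\vee S^1,\k)$, and add
to $a$ a nonzero element $b\in B^1$ in each new factor. The algebra $B$ has the
EPY property, and $H^\bullet(B,b\cdot)$ is one-dimensional, in degree $1$. The
K\"unneth formula completes the proof.
\end{proof}

\section{Weights and hyperplane arrangements}
\label{sect:weights}

The binomial bound for untwisted Betti numbers comes from the linearity of
$\bL(A)$, through the work of Herzog and K\"uhl \cite{HK}. At a nontrivial
character, linearity is no longer available. We use weights to grade the
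dualizing module there, and to limit how far its resolution is from linear.

\subsection{Pure diagrams}
Boij and S\"oderberg \cite{BS}, building on Eisenbud and Schreyer \cite{ES},
proved that the Betti diagram of any finitely generated graded module over a
standard graded polynomial ring is a positive combination of \emph{pure
diagrams}. The pure diagram of a sequence $e_0<\dots<e_m$ has one nonzero entry
in each homological degree $j\le m$. That entry lies in internal degree $e_j$
and equals $\prod_{l\ne j}|e_l-e_j|^{-1}$. The idea of extracting binomial
bounds from this decomposition, when the degrees are constrained, is due to
Erman \cite{Er}.

\begin{lemma}
\label{lem:pure}
Let $M$ be such a module, with projective dimension $c\ge1$ and total Betti
numbers $\beta_j$. Suppose that each degree occurring in $\Tor_c(M,\k)$ exceeds
each degree occurring in $\Tor_0(M,\k)$ by at most $c+k$. Then, for
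$1\le j\le c$,
\[
\beta_{c-j}\ge\binom cj\binom{j+k}{k}^{-1}\beta_c,
\qquad\text{and}\qquad
\beta_{c-1}\ge\frac{c+k}{k+1}\,\beta_c .
\]
\end{lemma}

\begin{proof}
Only pure diagrams of length $c$ contribute to $\beta_c$, so it is enough to
treat one of those. Put $d_l=e_c-e_{c-l}$. Then $0=d_0<\dots<d_c\le c+k$, whence
$l\le d_l\le l+k$. Writing $d_j=j+u$, with $0\le u\le k$, we have
\begin{align*}
\frac{\beta_{c-j}}{\beta_c}=\prod_{l\ne0,j}\frac{d_l}{|d_l-d_j|}
&\ge\prod_{l=1}^{j-1}\frac{l}{j+u-l}\ \prod_{l=j+1}^c\frac{l+k}{l+k-j-u}\\
&=\binom{j+u-1}{u}^{-1}\binom{c+k}{j+u}\binom{j+k}{j+u}^{-1}.
\end{align*}
Vandermonde's identity gives $\binom{c+k}{j+u}\ge\binom cj\binom ku$, while
\[
\binom{j+u-1}{u}\binom{j+k}{j+u}\le\binom{j+u}{u}\binom{j+k}{j+u}
=\binom{j+k}{k}\binom ku .
\]
The first inequality follows. For $j=1$, the product is at least
$\prod_{l=2}^c\frac{l+k}{l+k-1}=\frac{c+k}{k+1}$.
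\end{proof}

\subsection{Grading the dualizing module}
Let $U$ be as in Theorem \ref{thm:hodge}. In both cases, $U$ has the homotopy
type of a finite complex of dimension $n$. There is also a morphism
$f\colon U\to T$ to an algebraic torus such that, for every character $\rho$,
\begin{equation}
\label{eq:mellin}
H^i(U,\C_\rho\otimes\C[\pi_1T])=0\qquad\text{for $i\ne n$.}
\end{equation}
In case \eqref{h1}, let $f$ be the inclusion. The sheaf $f_*\C_\rho[n]$ is
perverse, and \eqref{eq:mellin} is the $t$-exactness of the Mellin transform
\cite{GL,LMW}. In case \eqref{h2}, the Albanese variety of $U$ is a torus, and we
let $f$ be the Albanese map. Then $\pi_1T$ is $G^{\ab}$ modulo torsion, and the
coefficient module in \eqref{eq:mellin} is a direct summand of $\C G^{\ab}$.

Let $H=H_1(T,\Q)$, a Hodge structure of weight $-2$, and let $S=\Sym H$. Let
$\LL_m$ be the pullback to $U$ of the local system with stalk $S/S_{\ge m}$, on
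which $\gamma\in\pi_1T$ acts by $\exp\gamma$. We use two standard facts; see
\cite{HZ,Sa}.
\begin{itemize}
\item The $\LL_m$ are admissible variations of mixed Hodge structure, with
constant weight-graded pieces $S_j$, $j<m$. The projections
$\LL_{m+1}\to\LL_m$ and the multiplications $H\otimes\LL_m\to\LL_{m+1}$ are
morphisms of variations.
\item On a smooth variety, the cohomology of admissible variations carries
functorial mixed Hodge structures. These are compatible with long exact
sequences and with pullback, and are Deligne's for constant coefficients.
\end{itemize}
Closely related mixed Hodge structures, on the homology of abelian covers, are
studied by Elduque and Herrad\'on Cueto \cite{EH}.

Let $\rho$ have finite order, and let $U'\to U$ be the associated cyclic cover.
For an admissible variation $\mathbb V$ on $U$, the group
$H^i(U,\mathbb V\otimes\C_\rho)$ is an isotypic summand of
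$H^i(U',\mathbb V)\otimes\C$. It thus inherits a weight filtration, and we put
\[
\Phi^i_w(\mathbb V)=\gr^W_wH^i(U,\mathbb V\otimes\C_\rho).
\]
By strictness, short exact sequences of variations give long exact sequences of
the groups $\Phi^\bullet_w$. These groups vanish for $i>n$. Since $U'$ is smooth,
Deligne's bounds \cite{De} say that
\begin{equation}
\label{eq:weights}
\Phi^i_w(\Q)\ne0\quad\Longrightarrow\quad i\le w\le2i .
\end{equation}

\begin{proposition}
\label{prop:graded}
There is a finitely generated module $M=\bigoplus_wM_w$ over $S\otimes\C$, with
$H\cdot M_w\subseteq M_{w-2}$, such that
$\Tor_j(M,\C)_w\cong\Phi^{n-j}_w(\Q)$ for all $j$ and $w$.
\end{proposition}

\begin{proof}
The kernel of $\LL_{m+1}\to\LL_m$ is the constant variation $S_m$, of weight
$-2m$. By \eqref{eq:weights}, $\Phi^i_w(S_m)=0$ for $w>2n-2m$. So, for fixed
$w$, the space $\Phi^i_w(\LL_m)$ is independent of $m\gg0$; call it $M^i_w$. It
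vanishes for $w>2n$. The multiplication maps make $M^i=\bigoplus_wM^i_w$ a
graded module over $S\otimes\C$.

The inverse limit of the spaces $H^i(U,\LL_m\otimes\C_\rho)$ is the completion
of the module in \eqref{eq:mellin} at the augmentation ideal. For $i\ne n$, it is
zero. As the spaces are finite-dimensional, each of them then receives the zero
map from some later term. Hence $M^i=0$ for $i\ne n$. Put $M=M^n$.

For $m>\dim T$, the part of the Koszul resolution of $\Q$ in total degrees less
than $m$ is a finite exact sequence of admissible variations,
\[
\cdots\to\bw^2H\otimes\LL_{m-2}\to H\otimes\LL_{m-1}\to\LL_m\to\Q\to0 .
\]
Fix $w$, and take $m$ large. Then
$\Phi^i_w(\bw^jH\otimes\LL_{m-j})=(\bw^jH\otimes M^i)_w$, which vanishes unless
$i=n$. Dimension shifting identifies $\Phi^{n-j}_w(\Q)$ with the weight $w$ part
of the $j$-th Koszul homology of $M$, as required. In particular, $M/HM$ is
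finite-dimensional. The weights of $M$ are bounded above, so $M$ is finitely
generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Budur and Wang \cite{BW} proved that each $\V^i_d(U,\C)$ is a finite union of
torsion-translated subtori. The characters having the same Betti sequence as
$\rho$ therefore form a nonempty open subset of such a union. This subset
contains a torsion point, so we may assume that $\rho$ has finite order.

Take $M$ from Proposition \ref{prop:graded}, and place $M_w$ in degree
$-\lceil w/2\rceil$. Then $H$ acts with degree $1$. The module $M$ has projective
dimension $c=n-p$, and $\beta_j=h^{n-j}(\rho)$. By \eqref{eq:weights}, $\Tor_0$
lies in degrees at least $-n$, and $\Tor_c$ lies in degrees at most
$-\lceil p/2\rceil$. Since $n-\lceil p/2\rceil=c+k$, Lemma \ref{lem:pure} gives
\eqref{eq:hodge}.
\end{proof}

\subsection{Linear arrangements}

\begin{corollary}
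\label{cor:arr}
Let $U$ be the complement of an essential arrangement in $\PP^n$, and let
$A=H^\bullet(U,\C)$. The inequalities \eqref{eq:hodge} hold for
$H^\bullet(U,\C_\rho)$ for every $\rho$, and for $H^\bullet(A,a\cdot)$ for every
$a\in A^1$. In particular, for $1\le q\le n$ and $d\ge1$,
\[
\V^1_d\setminus\{1\}\subseteq\V^q_{d\binom{n-1}{q-1}}
\qquad\text{and}\qquad
\RR^1_d\setminus\{0\}\subseteq\RR^q_{d\binom{n-1}{q-1}} ,
\]
and these depths are best possible.
\end{corollary}

\begin{proof}
The variety $U$ is closed in a torus, so Theorem \ref{thm:hodge} applies. For
small $\epsilon\ne0$, the theorem of Esnault, Schechtman and Viehweg \cite{ESV}
identifies $H^\bullet(A,a\cdot)\cong H^\bullet(A,\epsilon a\cdot)$ with the
cohomology of $U$ at the character $\exp(\epsilon a)$.

For sharpness, let $U$ be the product of $\C\setminus\{0,\dots,d\}$ with
$(\C^*)^{n-1}$. Any nontrivial character, or nonzero class, pulled back from the
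first factor has $h^q=d\binom{n-1}{q-1}$.
\end{proof}

\subsection{An example and a question}
The next example shows that \eqref{eq:binomial} does not extend to $p=2$ in the
generality of Theorem \ref{thm:hodge}. It attains equality in the second bound
of \eqref{eq:hodge}.

\begin{example}
\label{ex:fail}
Let $W=(\C^*)^3\times\C$, with coordinates $x_1,x_2,x_3,v$. Let $Z$ be the
disjoint union of the tori $Z_i=\{x_i=1,\ v=i\}$, for $i=1,2,3$. In degrees
$0,1,2$, the restriction $H^\bullet(W)\to H^\bullet(Z)$ is injective, with
cokernels of dimensions $2,3,0$. Hence $H^\bullet(W,Z)$ has dimensions $0,2,3$
in degrees $0,1,2$.

Let $\widehat W$ be the blow-up of $W$ along $Z$, with exceptional divisor $E$,
and let $\xi$ be the canonical section of $\mathcal O(E)$. Let $Y$ be the total
space of this line bundle, minus the zero section and the graph of $\xi$. If $z$
denotes the tautological section, then $w=z/(z-\xi)$ is a unit on $Y$. The
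divisor $\{w=1\}$ is the preimage of $E$, a bundle over $Z$ with fiber
$\C^2\setminus\{0\}$. Its complement is
$(W\setminus Z)\times(\C\setminus\{0,1\})$. Adding the divisor back kills the
loop around $w=1$, so $(x_1,x_2,x_3,w)$ identifies $\pi_1(Y)$ with $\Z^4$. Write
a character as a pair $(\sigma,\tau)$, where $\sigma$ is a character of $W$ and
$\tau\in\C^*$.

If $\sigma$ is nontrivial on each $Z_i$, then $W$ and $Z$ have no cohomology with
coefficients in $\sigma$. By the Gysin sequences, the same holds for
$W\setminus Z$, and then for $Y$ with coefficients in $(\sigma,\tau)$. So every
$\V^i(Y)$ has codimension at least $2$. Moreover, $\V^0(Y)=\V^1(Y)=\{1\}$,
because $\pi_1(Y)$ is abelian.

Now take $\rho=(1,\tau)$ with $\tau\ne1$, and push $\C_\rho$ forward along
$Y\to\widehat W$. Away from $E$, the result is the constant sheaf $\C$ in degree
$1$. Over a small polydisc centered on $E$, the map $(z,z-\xi)$ is a homotopy
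equivalence from the preimage to $(\C^*)^2$, and $\rho$ is nontrivial there. So
the stalks along $E$ vanish, and
\[
H^i(Y,\C_\rho)=H^{i-1}(\widehat W,E)=H^{i-1}(W,Z).
\]

Finally, replace $Y$ by a smooth affine variety of the same homotopy type, using
Jouanolou's device \cite{Jo}, and let $U$ be a general linear section of
dimension $4$. By the Lefschetz theorem \cite[II.5.1]{GM}, the map $U\to Y$ is
$4$-connected. Thus $H^1(U,\Q)$ is spanned by the classes of units, and has type
$(1,1)$. For $j\le3$, the support of $H_j(U,\C[\Z^4])$ lies in the union of the
homology jump loci of degree at most $j$ \cite[\S2.3]{DSY}, so it has
codimension at least $4-j$. The argument of Lemma \ref{lem:acyclic} shows that
$U$ is an abelian duality space of dimension $4$ over $\C$. For this variety,
$n=4$ and $p=2$, while
\[
h^2(\rho)=2\qquad\text{and}\qquad h^3(\rho)=3<\tbinom{2}{1}\,h^2(\rho).
\]
\end{example}

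A proof of \eqref{eq:binomial} for arrangements would therefore have to use more
than abelian duality and weights.

\begin{question}
Does \eqref{eq:binomial} hold for complements of linear arrangements in every
initial degree $p$? Does it hold in positive characteristic?
\end{question}

\end{document}
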